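\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\title{Universality of Oriented Lagrangian Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theorembodyfont{\slshape}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Cell}{\mathcal{C}}
\newenvironment{proof}{\paragraph{Proof}}{\hfill$\diamond$\par\medskip}
\begin{document}
\maketitle

This paper proves a universality theorem for the oriented Lagrangian
matroids of Booth, Borovik, Gelfand and White \cite{bbgw}. These
structures record the signs of the principal minors of a real symmetric
matrix, much as ordinary oriented matroids record the signs of the
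maximal minors of a rectangular one. We show that the set of symmetric
matrices with prescribed \emph{non-zero} signs can have a connected
component of any finite homotopy type. We also show that deciding
whether this set is empty is as hard as solving polynomial inequalities
over $\R$. The mechanism can be seen in one example, which needs no
matroid theory.

Consider the real symmetric $n\times n$ matrices $A$ which satisfy
\begin{description}
\item[$(*)$] A principal minor of order $k$ is positive if
$k\leqslant 3$, and has sign $(-1)^{k-3}$ if $k>3$.
\end{description}
Such a matrix has exactly three positive eigenvalues. Let
$V(A)\subseteq\R^n$ be the sum of the corresponding eigenspaces.
Theorem~\ref{thm:main} gives
\begin{description}
\item[$(**)$] The map $A\mapsto V(A)$ is a homotopy equivalence from the
set of matrices satisfying $(*)$ to the set of $3$-dimensional subspaces
of $\R^n$ with no vanishing Pl\"ucker coordinate.
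\end{description}
The second set is the disjoint union of the realisation spaces of
\emph{all} uniform oriented matroids of rank $3$ on $n$ elements. By
Mn\"ev's theorem \cite{mnev}, every connected finite complex is
therefore homotopy equivalent to a component of the first set, for
some~$n$.

Condition $(*)$ is a case of a general construction. Every ordinary
matroid $M$ gives a uniform oriented Lagrangian matroid
$s_M(K)=(-1)^{|K|-\rk K}$, and we prove that
\[
M\text{ is representable over }\R\;\Longrightarrow\;
s_M\text{ is representable}\;\Longrightarrow\;
M\text{ is orientable.}
\]
More precisely, each connected component of the representation space of
$s_M$ carries an orientation of $M$ (Theorem~\ref{thm:orient}). From
this we deduce that representability of $s_M$ is complete for the
existential theory of the reals, already in rank $3$
(Theorem~\ref{thm:etr}). The same construction yields infinitely many
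excluded minors for representability (Theorem~\ref{thm:minors}).

In \cite{bbgw}, orientations are proposed as a means of telling apart
the connected components of thin Schubert cells in the Lagrangian
Grassmannian. The topology of the resulting strata was taken up by
Boege, Selover and Zubkov \cite{bsz}. They described the case $n=3$,
proved contractibility for the sign patterns of diagonal matrices, and
showed that almost all uniform oriented Lagrangian matroids are
non-representable. They conjectured that every connected component of
every open stratum is contractible \cite[Conjecture~5.4]{bsz}, and asked
whether finitely many forbidden minors characterise representability
\cite[Section~2]{bsz}. Our results disprove the conjecture and answer
the question in the negative.

The restriction to non-zero signs is essential to the problem. If minors
may vanish, Gram matrices transfer the universality of ordinary matroids
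to symmetric matrices at once, and Boege \cite{boege} has encoded plane
incidence geometry by vanishing almost-principal minors. On an open
stratum no such equations are available, and it is the inertia of
submatrices which takes their place. Two of our auxiliary devices are
familiar. The configuration in Section~\ref{sec:rep} is a von Staudt
construction of a square; see \cite{kmm,rg} for related ways of imposing
signs by incidences. The matroids counted in Theorem~\ref{thm:minors}
are of the kind used by Knuth \cite{knuth}.

The authors of \cite{bbgw} also ask for a combinatorial model of the
Lagrangian Grassmannian in the manner of MacPherson \cite{macp}. We do
not construct one. Our results show that such a model cannot be obtained
by treating the strata, or their components, as cells. Universality
alone does not decide the existence of a model, as Dobbins' theorem on
ordinary oriented matroids of rank $3$ shows \cite{dobbins}.

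\section{Lagrangian Matroids and Symmetric Matrices}

\subsection{Sign Functions}

Let $I=\{1,\ldots,n\}$, and let $e_1,\ldots,e_n$ be the standard basis
of $\R^n$. For $K\subseteq I$ we write $\R^K$ for the span of the $e_i$
with $i\in K$, and $A_K$ for the principal submatrix of $A$ indexed by
$K$. We put $\det A_\emptyset=1$, and abbreviate $K\cup\{i,j\}$ to
$Kij$.

The \emph{uniform} Lagrangian matroid is the one whose polytope is the
whole $n$-cube. Once a fundamental basis is fixed, its bases correspond
to the subsets of $I$. There are no long edges, and the axioms of
\cite{bbgw} reduce to the following.

\begin{defn}
A \emph{uniform oriented Lagrangian matroid} on $I$ is a function
$s:2^I\to\{+1,-1\}$ such that $s(\emptyset)=+1$ and, for all distinct
$i,j\notin K$,
\begin{equation}\label{eq:square}
s(Ki)\neq s(Kj)\quad\text{implies}\quad s(K)\neq s(Kij).
\end{equation}
Its \emph{representation space} $\Rep(s)$ is the set of real symmetric
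matrices $A$ with $\sgn\det A_K=s(K)$ for every $K\subseteq I$. We call
$s$ \emph{representable} if $\Rep(s)\neq\emptyset$.
\end{defn}

Sending $A$ to the row space of $(A,I_n)$ identifies the sets $\Rep(s)$
with the open strata of the real Lagrangian Grassmannian. Their union is
the thin Schubert cell of the uniform Lagrangian matroid.

Given disjoint $C,S\subseteq I$, the function
$K\mapsto s(C)\,s(C\cup K)$ on the subsets of $S$ is called a
\emph{minor} of $s$. If $A$ represents $s$, the Schur complement of
$A_C$ in $A_{C\cup S}$ represents this minor. So representability passes
to minors.

\subsection{Inertia}

We write $A(x)=x^tAx$. A subspace is \emph{positive} for $A$ if
$A(x)>0$ for all its non-zero vectors $x$, and \emph{negative} if it is
positive for $-A$. The largest dimensions of positive and negative
subspaces are the numbers $n_+(A)$ and $n_-(A)$ of positive and negative
eigenvalues.

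We use Jacobi's rule, which also underlies the index of \cite{bbgw}.
Suppose that no principal minor of $A$ vanishes, and let
$\emptyset=K_0\subset\cdots\subset K_m=K$ with $|K_j|=j$. Then
$n_-(A_K)$ is the number of sign changes in the sequence
$\det A_{K_0},\ldots,\det A_{K_m}$.

For non-singular $A$, let $V(A)$ be the sum of the eigenspaces with
positive eigenvalue. It depends continuously on $A$. Write $P_V$ for the
orthogonal projection onto a subspace $V$.

\begin{lem}\label{lem:project}
Let $A$ be non-singular and $V=V(A)$. If $W$ is positive for $A$ and
$\dim W=n_+(A)$, then $P_V$ maps $W$ isomorphically onto $V$.
\end{lem}

\begin{proof}
The kernel $V^\perp$ of $P_V$ is negative for $A$, so it meets $W$ only
in $0$.
\end{proof}

\subsection{Ordinary Oriented Matroids}

Our reference is \cite{om}. An $r$-dimensional subspace
$V\subseteq\R^n$ carries the vectors $v_i=P_Ve_i$. Their matroid has
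rank function $K\mapsto\dim P_V(\R^K)$. Their chirotope
\[
\chi_V(i_1,\ldots,i_r)=\sgn\det(v_{i_1},\ldots,v_{i_r})
\]
is defined up to a global sign. The \emph{thin Schubert cell}
$\Cell(M)$ consists of the subspaces with matroid $M$. The
\emph{realisation space} of a chirotope $\chi$ consists of those with
$\chi_V=\pm\chi$. For the uniform matroid $U_{r,n}$, the cell
$\Cell(U_{r,n})$ is the disjoint union of the realisation spaces of the
uniform oriented matroids of rank $r$ on $I$, and each of these is open.

We shall need three known results.
\begin{description}
\item[(A)] Let $\psi:I^r\to\{+1,-1,0\}$ be alternating, and suppose that
its support is the collection of bases of a matroid. Then $\psi$ is a
chirotope if and only if, for every $(r-2)$-tuple $F$ and all $a,b,c,d$,
the three numbers
\begin{gather*}
\psi(F,a,b)\,\psi(F,c,d),\qquad -\psi(F,a,c)\,\psi(F,b,d),\\
\psi(F,a,d)\,\psi(F,b,c)
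\end{gather*}
are all zero or include both signs \cite[Theorem~3.6.2]{om}.
\item[(B)] Every finite simplicial complex is homotopy equivalent to the
realisation space of a uniform oriented matroid of rank $3$
\cite{mnev}; see also \cite[Section~8.6]{om}.
\item[(C)] Deciding whether a uniform chirotope of rank $3$ is
realisable is $\exists\R$-complete \cite{mnev,shor}. That is, it is
equivalent, under polynomial-time reductions, to deciding whether a
system of polynomial equations and inequalities with integer
coefficients has a real solution.
\end{description}

\section{The Oriented Lagrangian Matroid of a Matroid}

Throughout this section $M$ is a matroid on $I$ of rank $r\geqslant1$,
with rank function $\rk$.

\begin{defn}
For $K\subseteq I$ put $s_M(K)=(-1)^{|K|-\rk K}$.
\end{defn}

This is a uniform oriented Lagrangian matroid. Indeed, if
$s_M(Ki)\neq s_M(Kj)$, then exactly one of $i,j$ lies in the closure of
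$K$. Hence $\rk Kij=\rk K+1$, which gives (\ref{eq:square}). For
$M=U_{3,n}$ we recover condition $(*)$.

\begin{lem}\label{lem:test}
For a real symmetric matrix $A$ the following are equivalent.
\begin{enumerate}
\item $A\in\Rep(s_M)$.
\item For every $K\subseteq I$ we have $n_+(A_K)=\rk K$ and
$n_-(A_K)=|K|-\rk K$.
\item $A_B$ is positive definite for every basis $B$ of $M$, and
$n_-(A_F)\geqslant|F|-\rk F$ for every flat $F$ of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
When an element is added to $K$, the sign $s_M(K)$ changes exactly if
$|K|-\rk K$ goes up by one. So (1) implies (2) by Jacobi's rule. Clearly
(2) implies both (1) and (3).

Assume (3), and let $F$ be the closure of $K$. A maximal independent
subset of $K$ lies in a basis, so $n_+(A_K)\geqslant\rk K$. A negative
subspace of $\R^F$ of dimension $|F|-\rk F$ meets $\R^K$ in dimension at
least $|K|-\rk F$. Hence $n_-(A_K)\geqslant|K|-\rk K$. The two lower
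bounds add up to $|K|$, so both are equalities.
\end{proof}

\begin{lem}\label{lem:section}
There is a continuous map $V\mapsto A^V$ from $\Cell(M)$ to $\Rep(s_M)$
such that $V(A^V)=V$. In particular, $s_M$ is representable whenever $M$
is representable over $\R$.
\end{lem}

\begin{proof}
For a basis $B$, the matrix $(P_V)_B$ is the Gram matrix of the
independent vectors $v_i$, $i\in B$, and so is positive definite. Let
$2\delta$ be the least eigenvalue occurring among these matrices. It is
a positive continuous function of $V$. Put
\[
A^V=P_V-\delta P_{V^\perp}=(1+\delta)P_V-\delta I_n .
\]
Then $V(A^V)=V$, and $(A^V)_B$ is positive definite for every basis $B$.
For a flat $F$, the subspace $V^\perp\cap\R^F$ is negative and has
dimension $|F|-\rk F$. Now apply Lemma~\ref{lem:test}.
\end{proof}

\section{Representation Spaces}

Let $A\in\Rep(s_M)$. By Lemma~\ref{lem:test}, $V(A)$ has dimension $r$
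and $\R^B$ is positive for each basis $B$. Lemma~\ref{lem:project} then
shows that
\begin{equation}\label{eq:bases}
\chi_{V(A)}(B)\neq0\quad\text{for every basis $B$ of $M$.}
\end{equation}
When $M$ is uniform, this is the only restriction on $V(A)$, and the
passage from $A$ to $V(A)$ loses no topological information.

\begin{thm}\label{thm:main}
Let $0<r<n$ and $M=U_{r,n}$. The map $A\mapsto V(A)$ is a homotopy
equivalence
\[
\Rep(s_M)\longrightarrow\Cell(U_{r,n}),
\]
and its fibres are non-empty and convex.
\end{thm}

\begin{proof}
The map takes values in $\Cell(U_{r,n})$ by (\ref{eq:bases}). We claim
that its fibre over $V$ is the set of symmetric matrices $A$ such that
\begin{itemize}
\item[(a)] $AV\subseteq V$;
\item[(b)] $V$ is positive and $V^\perp$ is negative for $A$;
\item[(c)] $A_B$ is positive definite for every $r$-subset $B$ of $I$.
\end{itemize}
Every matrix in the fibre satisfies these conditions. Conversely, (a)
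and (b) say that $A$ is non-singular with $V(A)=V$, so that
$n_-(A)=n-r$. The only dependent flat of $U_{r,n}$ is $I$. Together with
(c), this verifies condition (3) of Lemma~\ref{lem:test}, and the claim
follows.

Each of (a), (b), (c) defines a convex set of matrices, so the fibre is
convex. It contains the matrix $A^V$ of Lemma~\ref{lem:section}.
Therefore
\[
(A,t)\longmapsto(1-t)A+tA^{V(A)},\qquad 0\leqslant t\leqslant1,
\]
is a deformation retraction of $\Rep(s_M)$ onto the image of the
continuous section $V\mapsto A^V$.
\end{proof}

\begin{cor}[Universality]\label{cor:univ}
Let $X$ be a connected finite simplicial complex. For some $n$, the set
of real symmetric $n\times n$ matrices satisfying $(*)$ has a connected
component homotopy equivalent to $X$. In particular, Conjecture~5.4 of
\cite{bsz} is false.
\end{cor}

\begin{proof}
By (B), $X$ is homotopy equivalent to the realisation space of a uniform
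oriented matroid of rank $3$, on $n$ elements say. We may take $n>3$,
since for $n=3$ that space is a point and $n=4$ serves equally well.
The realisation space is connected, and is open and closed in
$\Cell(U_{3,n})$. So it is a component, and Theorem~\ref{thm:main}
applies.
\end{proof}

\section{Orientations}

The definition of $s_M$ makes no reference to an orientation of $M$.
Orientations appear instead as labels on the components of $\Rep(s_M)$.
For non-uniform $M$ this is not automatic. The subspace $V(A)$ need not
represent $M$, since its Pl\"ucker coordinates need not vanish on the
non-bases. We show that they may nevertheless be replaced by zero.

\begin{thm}\label{thm:orient}
Let $M$ have rank $r\geqslant1$ and let $A\in\Rep(s_M)$. Define $\psi$
to agree with $\chi_{V(A)}$ on the ordered bases of $M$, and to vanish
on all other $r$-tuples. Then $\psi$ is a chirotope with underlying
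matroid $M$. Up to global sign, it depends only on the connected
component of $\Rep(s_M)$ containing $A$.
\end{thm}

\begin{proof}
By (\ref{eq:bases}), the support of $\psi$ is the collection of bases of
$M$. The last assertion follows from (\ref{eq:bases}) and the continuity
of $V(A)$. It remains to check the condition in (A). We may assume that
$a,b,c,d$ and the entries of $F$ are all distinct, as otherwise it
follows from alternation.

If all three numbers are non-zero, they agree with the corresponding
numbers for $\chi_{V(A)}$, and so include both signs. It is impossible
for exactly one to be non-zero, because parallelism is transitive in the
contraction $M/F$. So suppose that exactly two are non-zero. After
renaming, $Fab$ is not a basis, while $Fac$, $Fbc$, $Fad$, $Fbd$ are
bases. It suffices to find one sign $\varepsilon$ for which
\begin{equation}\label{eq:eps}
\psi(F,a,c)=\varepsilon\,\psi(F,b,c)\quad\text{and}\quad
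\psi(F,a,d)=\varepsilon\,\psi(F,b,d).
\end{equation}

Since $Fab$ is dependent, Lemma~\ref{lem:test} gives a vector
$y\in\R^{Fab}$ with $A(y)<0$. The subspaces $\R^{Fa}$ and $\R^{Fb}$ are
positive, so $y_a$ and $y_b$ are non-zero. Put
$\varepsilon=-\sgn(y_ay_b)$.

The matrix $A_{Fc}$ is positive definite. Its Schur complement defines a
quadratic form on $\R^{\{a,b\}}$, namely
\[
Q(z)=\min\{\,A(z+x): x\in\R^{Fc}\,\}.
\]
As $Fac$ and $Fbc$ are bases, $Q(e_a)>0$ and $Q(e_b)>0$. On the other
hand $Q(y_ae_a+y_be_b)\leqslant A(y)<0$. The off-diagonal coefficient of
$Q$ therefore has sign $\varepsilon$. Hence $Q(w_t)>0$ for all the
vectors
\[
w_t=(1-t)e_a+t\varepsilon e_b,\qquad 0\leqslant t\leqslant1.
\]
Thus the $r$-dimensional subspace $\R^{Fc}+\R w_t$ is positive for $A$.
By Lemma~\ref{lem:project},
\[
\det\bigl(v_F,\ (1-t)v_a+t\varepsilon v_b,\ v_c\bigr)\neq0
\qquad\text{for }0\leqslant t\leqslant1,
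\]
where $v_F$ stands for the vectors indexed by $F$. Comparing $t=0$ with
$t=1$ gives the first equation in (\ref{eq:eps}). The choice of
$\varepsilon$ did not involve $c$, so the same argument with $d$ gives
the second.
\end{proof}

\begin{cor}\label{cor:orientable}
If $s_M$ is representable, then $M$ is orientable.
\end{cor}

For example, the Fano matroid is not orientable \cite{blv}. It therefore
gives an explicit non-representable uniform oriented Lagrangian matroid
on seven elements.

\section{Representability}\label{sec:rep}

\subsection{Prescribing the Orientation}

Theorem~\ref{thm:orient} allows us to single out one oriented matroid,
by passing to a larger matroid which admits no other orientation on the
original elements. Let $\chi$ be a uniform chirotope of rank $3$ on a
set $E$ with $m\geqslant5$ elements. For distinct $x,a,b,c,d\in E$ put
\[
\sigma_x(a,b;c,d)=\chi(x,a,c)\,\chi(x,b,c)\,\chi(x,a,d)\,\chi(x,b,d).
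\]
This depends only on $x$ and on the splitting of $\{a,b,c,d\}$ into the
pairs $\{a,b\}$ and $\{c,d\}$. In a realisation it is the sign of the
cross-ratio of the lines $xa,xb,xc,xd$. The values at the three
splittings are the negatives of the pairwise products of the three
numbers in (A). So exactly two of the three splittings are positive.

\begin{lem}\label{lem:sigma}
Two uniform chirotopes of rank $3$ on $E$ with the same function
$\sigma$ differ by a reorientation.
\end{lem}

\begin{proof}
Their product $\varphi$ is a sign function on unordered triples. For
$a\neq b$ and a pair $X$ avoiding $a$ and $b$, consider
$\varphi(Xa)\varphi(Xb)$. By hypothesis it is unchanged when one element
of $X$ is replaced, so it is a function $\eta(a,b)$ of $a$ and $b$
alone. Taking $X$ to avoid $a,b,c$ shows that
$\eta(a,b)\eta(b,c)=\eta(a,c)$. Hence $\eta(a,b)=\epsilon_a\epsilon_b$
for suitable signs $\epsilon_a$. Now
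$\varphi(abc)\epsilon_a\epsilon_b\epsilon_c$ is unchanged when one
element of the triple is replaced, and so is constant. Changing all the
$\epsilon_a$ if necessary makes the constant $+1$.
\end{proof}

\begin{defn}\label{def:N}
For each $x\in E$ and each splitting with $\sigma_x(a,b;c,d)=+1$,
introduce a \emph{block} of six new points $a',b',c',d',p,q$, with
\emph{centre} $x$. We say that $a',b',c',d'$ are \emph{attached} to the
pairs $xa,xb,xc,xd$ respectively. Let $N(\chi)$ be the simple matroid of
rank $3$, on $E$ and all the new points, with the following lines:
\begin{enumerate}
\item for each pair of elements of $E$, that pair together with all the
points attached to it;
\item for each block, the five triples
$b'c'p,\ \ b'd'q,\ \ a'c'q,\ \ a'd'p,\ \ xpq$.
\end{enumerate}
No other triples are collinear.
\end{defn}

Two of the listed lines share at most one point, so this does define a
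matroid. It has $O(m^5)$ elements, and its restriction to $E$ is
uniform.

\begin{lem}\label{lem:force}
If $\psi$ is a chirotope with underlying matroid $N(\chi)$, then its
restriction to $E$ is a reorientation of $\chi$.
\end{lem}

\begin{proof}
Let $z,y,y'$ be distinct points of a line, and let $g,h$ be points off
that line. Then (A) gives
\begin{equation}\label{eq:line}
\psi(z,y,g)\,\psi(z,y,h)=\psi(z,y',g)\,\psi(z,y',h).
\end{equation}
Fix a block, and for $y\in\{c',d',p,q\}$ put
\begin{align*}
\alpha(y)&=\psi(a',y,x)\,\psi(a',y,b'),\\
\beta(y)&=\psi(b',y,x)\,\psi(b',y,a'),\\
\kappa(y)&=\psi(x,y,a')\,\psi(x,y,b').
\end{align*}
By alternation, $\alpha\beta=-\kappa$. Applying (\ref{eq:line}) to the
five lines of the block gives
\begin{gather*}
\beta(c')=\beta(p),\qquad\beta(d')=\beta(q),\qquad
\alpha(c')=\alpha(q),\qquad\alpha(d')=\alpha(p),\\
\kappa(p)=\kappa(q).
\end{gather*}
Therefore $\kappa(c')\kappa(d')=\kappa(p)\kappa(q)=+1$. This says that
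$\sigma_x(a',b';c',d')=+1$, where $\sigma$ is now computed from $\psi$.
By (\ref{eq:line}) again, we may replace $a',b',c',d'$ one at a time by
$a,b,c,d$.

Thus every splitting which is positive for $\chi$ is positive for
$\psi$. Since exactly two of each three are positive, the two functions
$\sigma$ agree. Now apply Lemma~\ref{lem:sigma}.
\end{proof}

\begin{lem}\label{lem:realise}
If $\chi$ is realisable, then $N(\chi)$ is representable over $\R$.
\end{lem}

\begin{proof}
Take a realisation of $\chi$, viewed in the real projective plane. We
first place one block, then adjust the realisation, and finally place
all the blocks together.

Choose $a',b',c'$ on the lines $xa,xb,xc$ so that no three of
$x,a',b',c'$ are collinear. Take affine coordinates in which $x=(0,0)$
and $c'=(1,1)$, with $a'$ and $b'$ at infinity on the horizontal and
vertical axes. The slope of $xd$ is the cross-ratio whose sign is
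$\sigma_x(a,b;c,d)$. So it equals $t^2$ for some $t>0$, $t\neq1$. Put
\[
p=(1,t),\qquad q=(1/t,1),\qquad d'=(1/t,t).
\]
The points $c',p,d',q$ are the corners of a rectangle, and are seen from
$x$ with slopes $1,t,t^2,t$. Hence $d'$ lies on $xd$, and the collinear
triples among these six points and $x$ are exactly the five in
Definition~\ref{def:N}.

Call the line $xpq$ the \emph{axis} of the block. It depends only on the
lines $xa,xb,xc,xd$, and differs from all four. It is fixed by the
involution of the pencil at $x$ which takes slope $z$ to slope $t^2/z$.
If we change the projective coordinate on the pencil so that the axis is
at infinity, this involution becomes a reflection. The coordinates of
the four lines then satisfy
\begin{equation}\label{eq:axis}
z_a+z_b=z_c+z_d.
\end{equation}

We may assume that no axis contains a point of $E$ other than its
centre, and that distinct blocks have distinct axes. These are finitely
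many open conditions on the open set of realisations, so it is enough to
see that each is dense. A point outside $\{x,a,b,c,d\}$ can be moved off
the axis without moving the axis. This also separates axes with
different centres. Suppose that two blocks have the same centre but
different quadruples. Move a point belonging to just one quadruple; by
(\ref{eq:axis}), exactly one of the two axes moves. Finally, two
splittings of the same quadruple never share an axis, since
(\ref{eq:axis}) together with $z_a+z_c=z_b+z_d$ would give $z_b=z_c$.

Call the axes, and the lines joining two points of $E$, \emph{carriers}.
They are pairwise distinct. We add the blocks one at a time, preserving
two properties: the points placed so far represent the corresponding
restriction of $N(\chi)$, and each placed point outside $E$ lies on just
one carrier.

Place the next block as above. Then move its six points by a linear map
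$z\mapsto z+f(z)x$ of $\R^3$, where $f$ is a linear functional with
$f(x)\neq-1$. Such a map preserves every line through $x$. It can move a
point $z\neq x$ to any other point of $xz$ except $x$, and it can move a
line missing $x$ to any other such line. For generic $f$, therefore:
\begin{itemize}
\item a new point $z$ lies on no carrier, and on no line joining two
earlier points, apart from the line $xz$;
\item a line which joins two new points and misses $x$ contains no
earlier point.
\end{itemize}
The earlier points on the carrier $xz$ are exactly those prescribed by
Definition~\ref{def:N}. The only two new points collinear with $x$ are
$p$ and $q$, and their axis contains no earlier point except $x$. So
both properties persist.
\end{proof}

\begin{thm}\label{thm:etr}
The uniform oriented Lagrangian matroid $s_{N(\chi)}$ is representable
if and only if $\chi$ is realisable. Given the bases of a matroid $N$ of
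rank $3$, it is $\exists\R$-complete to decide whether $s_N$ is
representable.
\end{thm}

\begin{proof}
If $\chi$ is realisable, then $s_{N(\chi)}$ is representable by
Lemmas~\ref{lem:realise} and~\ref{lem:section}. Conversely, let $A$
represent $s_{N(\chi)}$, and let $\psi$ be the chirotope given by
Theorem~\ref{thm:orient}. Every triple in $E$ is a basis of $N(\chi)$.
So on $E$ the chirotope $\psi$ is that of the real vectors
$P_{V(A)}e_i$, $i\in E$. By Lemma~\ref{lem:force}, changing the signs of
some of these vectors gives a realisation of $\chi$.

The matroid $N(\chi)$ can be constructed in polynomial time, so the
problem is $\exists\R$-hard by (C). For membership in $\exists\R$ we use
condition (3) of Lemma~\ref{lem:test}. A matroid of rank $3$ on $n$
elements has $O(n^3)$ bases and $O(n^2)$ flats. The condition at a basis
consists of three polynomial inequalities. The condition at a flat $F$
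asks for a matrix $Z$ with $|F|-\rk F$ columns such that $-Z^tA_FZ$ is
the identity matrix.
\end{proof}

The input here is the matroid $N$, which serves as a short description
of the $2^n$ signs $s_N(K)$.

\subsection{Excluded Minors}

\begin{thm}\label{thm:minors}
For every $k$ there is a non-representable uniform oriented Lagrangian
matroid all of whose minors on at most $k$ elements are representable.
Consequently there are infinitely many excluded minors for
representability.
\end{thm}

\begin{proof}
We may take $k\geqslant2$. Let $n$ be large and $r=\lfloor n/2\rfloor$.
Choose greedily a collection $\mathcal F$ of $r$-subsets of $I$ whose
pairwise symmetric differences have more than $k$ elements. Each choice
rules out at most $(n+1)^k$ sets, so
\[
|\mathcal F|\geqslant\binom nr\Big/(n+1)^k .
\]
Each $\mathcal G\subseteq\mathcal F$ is the collection of non-bases of a
sparse paving matroid $M(\mathcal G)$ of rank $r$. The function
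$s_{M(\mathcal G)}$ differs from $s_{U_{r,n}}$ exactly at the members of
$\mathcal G$.

A minor on a set $S$ with $|S|\leqslant k$ involves only the values on
sets between some $C$ and $C\cup S$. At most one of these sets belongs
to $\mathcal G$. So the minor is also a minor of $s_{M(\mathcal G')}$
for some $\mathcal G'$ with at most one member. The matroid
$M(\mathcal G')$ is representable over $\R$: place the elements of the
non-basis, if there is one, generically in a hyperplane, and the other
elements generically in $\R^r$. By Lemma~\ref{lem:section}, the minor is
representable.

We have found $2^{|\mathcal F|}$ distinct sign functions whose minors on
at most $k$ elements are representable. On the other hand, the principal
minors are $2^n$ polynomials of degree at most $n$ in $\binom{n+1}2$
variables. By Warren's theorem \cite{warren}, $u$ polynomials of degree
at most $d$ in $l\leqslant u$ variables take at most $(4edu/l)^l$
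patterns of non-zero signs. So only $2^{O(n^3)}$ sign functions on $I$
are representable, which is less than $2^{|\mathcal F|}$ for large $n$.
\end{proof}

We close with the small cases of Theorem~\ref{thm:main}. There are
$2^{n-2}(n-1)!$ uniform oriented matroids of rank $2$ on $n\geqslant3$
elements, and each has a contractible realisation space. Hence
$\Rep(s_{U_{2,n}})$ has exactly this number of components, all of them
contractible. For $n=3$ this is the set of matrices whose proper
principal minors are positive and whose determinant is negative. We
obtain four components, in agreement with the computation in
\cite[Section~3]{bsz}. Within this family, therefore, non-contractible
components first occur at $r=3$, as they do for ordinary oriented
matroids.

\end{document}
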